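# A short proof of the Kerin–Shankar theorem on Riemannian submersions from simple Lie groups, with a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerin and Shankar proved that there are infinitely many Riemannian submersions $G\to B$, with $G$ a compact simple Lie group carrying a bi-invariant metric, such that $B$ is not a quotient of $G$ by a free action. We give a short proof. The infinite families come from differentiating the map $g\mapsto gj_0g^{-1}e$, and the obstruction to a free action is that the rank of a simple Lie algebra divides its dimension. We also show that their construction of two further families, over Stiefel manifolds and their circle quotients, is incorrect, and that no choice of subgroups or base metric in that construction repairs it.

## 1. Known results and what is new

Grove [G, Problem 5.4] asked for the structure of Riemannian submersions from compact Lie groups with bi-invariant metrics. The main theorem of Kerin and Shankar [KS] says that infinitely many such submersions, with $G$ simple and with connected fibres, have a base that is not a quotient of $G$. Their list is the following.

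| Row | $G$ | $B$ | Range |
|---|---|---|---|
| 1 | $\mathrm{SO}(16)$ | $S^8$ | |
| 2 | $\mathrm{SO}(2n)$ | $S^{2n-2}$ | $n\ge4$ |
| 3 | $\mathrm{SU}(2n)$ | $S^{4n-3}$ | $n\ge3$ |
| 4 | $\mathrm{SU}(2n)$ | $\mathbb{CP}^{2n-2}$ | $n\ge3$ |
| 5 | $\mathrm{SO}(4n)$ | $V_3(\mathbb R^{4n-1})$ | $n\ge3$ |
| 6 | $\mathrm{SO}(4n)$ | $S^1\backslash V_3(\mathbb R^{4n-1})$ | $n\ge3$ |

Here $V_3$ is the Stiefel manifold of orthonormal 3-frames, and the circle in row 6 acts freely. Row 1 is due to a working group at a 2007 AIM workshop. As in [KS, Theorems 4.2 and 6.2], "quotient" means quotient by a free smooth action of a Lie group, not necessarily isometric. References to [KS] are to the arXiv version. Later papers, such as [S] and [LMR], cite [KS] for these examples, and I know of no other proof.

Throughout, $G$ carries a bi-invariant metric. The following two theorems together give the main theorem of [KS].

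**Theorem A.** *In rows 1–4 there is a Riemannian submersion $G\to B$ with connected fibres.*

**Theorem B.** *In all six rows, no free smooth action of a Lie group on $G$ has as its orbit space a manifold homotopy equivalent to $B$.*

What is new in these two theorems is the proofs.

* **Existence.** The proof in [KS] uses Onishchik's factorizations of simple groups, decomposes isotropy representations, and compares spaces of invariant metrics. The details of the unitary case are omitted there. Here one matrix calculation treats the orthogonal and unitary cases together and also gives the base metric. It uses no representation theory.
* **The obstruction.** As in [KS], we use $\pi_1$ and $\pi_3$ to see that the acting group has one simple factor. Kerin and Shankar then use stable values of $\pi_5$ and dimension estimates, with separate checks for exceptional and low-dimensional groups. Here one divisibility test excludes all five infinite families.

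**The existence claims in rows 5 and 6 are not proved here.** The argument for them in [KS] relies on a subgroup inclusion that does not hold (see §4). The next result, which is new, shows that no map of the kind proposed there is a Riemannian submersion.

**Theorem C.** *Let $n\ge3$, let $K=\mathrm{SO}(4n-1)$ be the stabilizer of a unit vector $e$ in $G=\mathrm{SO}(4n)$, and let $V=V_3(e^\perp)$. Let $\Phi:G\to V$ be any smooth map with $\Phi(kg)=k\Phi(g)$ for all $k\in K$. Let $p:V\to B$ be the identity or the quotient by a free circle action. Then $p\circ\Phi$ is not a Riemannian submersion for any metric on $B$.*

I do not know whether rows 5 and 6 can be realized by an unrelated construction. The proof of the main theorem occupies §§2–3 and does not depend on §4.

## 2. The submersions: proof of Theorem A

A smooth map $f$ is a Riemannian submersion exactly when pullback by $df$ preserves the lengths of covectors at every point. This is the definition, transposed. If the source is compact and connected and the target is simply connected, such a map is automatically a surjective fibre bundle with connected fibres.

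We use the real inner products
$$\langle x,y\rangle=\operatorname{Re}(x^*y),\qquad \langle X,Y\rangle=\operatorname{Re}\operatorname{tr}(X^*Y)$$
on vectors and matrices, so that $\langle x,Xy\rangle=\langle xy^*,X\rangle$. Since $G$ is simple, the second gives its only bi-invariant metric up to scale.

### Rows 2–4

Let $G=\mathrm{SO}(2n)$ or $\mathrm{SU}(2n)$, acting on $\mathbb F^{2n}$ with $\mathbb F=\mathbb R$ or $\mathbb C$ respectively. Fix a unit vector $e$. Put $j_0(x,y)=(-\bar y,\bar x)$ for $x,y\in\mathbb F^n$, and define
$$\boxed{\ \pi(g)=g\,j_0\,g^{-1}e.\ }$$

Fix $g$, and write $j=gj_0g^{-1}$ and $v=je=\pi(g)$. The map $j$ is a conjugate-linear isometry with square $-1$, so it is skew-adjoint for $\langle\ ,\ \rangle$. When $\mathbb F=\mathbb C$, the same holds for $ij$. Hence $e^*v=0$. So $\pi$ takes values in the unit sphere $S$ of the $\mathbb F$-orthogonal complement of $e$, which is $S^{2n-2}$ or $S^{4n-3}$.

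Since $je=v$ and $jv=-e$, the map $j$ preserves $W=(\mathbb Fe\oplus\mathbb Fv)^\perp$. Every covector on $S$ at $v$ has the form $\langle u,\cdot\rangle$, where
$$u=w+t\,iv,\qquad w\in W,\quad t\in\mathbb R,$$
and $t=0$ in the real case. Note that $ju=jw+t\,ie$.

For $X\in\mathfrak g$ we have $d\pi(Xg)=Xv-jXe$. Therefore
$$\langle u,d\pi(Xg)\rangle=\langle u,Xv\rangle+\langle ju,Xe\rangle=\langle uv^*+(ju)e^*,\,X\rangle .$$
The pulled-back covector is thus represented by the orthogonal projection of $uv^*+(ju)e^*$ to $\mathfrak g$. This is its traceless skew-Hermitian part,
$$Y=\tfrac12\big(wv^*-vw^*+(jw)e^*-e(jw)^*\big)+it\big(vv^*+ee^*-\tfrac1nI\big).$$

With respect to $\mathbb Fe\oplus\mathbb Fv\oplus W$, the four matrices in the first bracket occupy four different off-diagonal blocks, and each has norm $|w|$. The second bracket is diagonal, with two entries $1-\frac1n$ and $2n-2$ entries $-\frac1n$. Hence
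$$|Y|^2=|w|^2+\big(2-\tfrac2n\big)t^2. \tag{1}$$

The right side is positive definite and **depends only on $v$ and $u$, not on $g$**. It therefore defines a smooth metric on $T^*S$, and for the dual metric on $S$ the map $\pi$ is a Riemannian submersion. This proves rows 2 and 3. The base metric is round in row 2 and a Berger metric in row 3.

In the complex case, (1) is invariant under multiplication of $(v,u)$ by unit scalars. Composing $\pi$ with the Riemannian quotient $S^{4n-3}\to\mathbb{CP}^{2n-2}$ gives row 4.

### Row 1

As in [KS], we compose $g\mapsto ge$ with the octonionic Hopf map. Both are classical Riemannian submersions, and the same criterion verifies this.

For $u\perp z=ge$, the covector $\langle u,\cdot\rangle$ pulls back to $\frac12(uz^*-zu^*)$, of squared length $\frac12|u|^2$. So $\mathrm{SO}(16)\to S^{15}$ is Riemannian for a round metric.

The Hopf map $h:S^{15}\subset\mathbb O^2\to S^8\subset\mathbb R\oplus\mathbb O$ is $h(x,y)=(|x|^2-|y|^2,\,2x\bar y)$. For $u=(s,a)$ we have $\langle h(z),u\rangle=\langle P_uz,z\rangle$, where
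$$P_u(x,y)=(sx+ay,\ \bar ax-sy)$$
is symmetric and satisfies $P_u^2=|u|^2I$. If $u\perp h(z)$, the gradient $2P_uz$ is tangent to $S^{15}$ and has length $2|u|$, independently of $z$. So $h$ is Riemannian for suitably scaled round metrics. ∎

*Credit.* The maps $\pi$ are those of [KS], written in coordinates. In the real case, $j\mapsto je$ is the classical twistor fibration. The description of $h$ by the operators $P_u$ is also standard; see [R].

## 3. The obstruction: proof of Theorem B

We use two textbook facts.

**(a)** For a compact connected Lie group $U$, the groups $\pi_k(U)\otimes\mathbb Q$ vanish for even $k$, and their dimensions add up to $\operatorname{rank}U$. The dimension for $k=1$ is that of the centre. The dimension for $k=3$ is the number of simple ideals of the Lie algebra. (This goes back to Hopf, Cartan and Serre; see [FOT].)

**(b)** A compact simple Lie algebra of rank $r$ has dimension $d=r(r+2)$ or $d=r(2r\pm1)$, or else $(r,d)$ is one of $(2,14)$, $(4,52)$, $(6,78)$, $(7,133)$, $(8,248)$. In particular, **$r$ divides $d$**, and $(r,d)\ne(8,112)$.

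For the spaces below, put
$$\rho(Z)=\sum_{k\ge1}(-1)^{k+1}\dim\big(\pi_k(Z)\otimes\mathbb Q\big).$$
By the homotopy exact sequence, $\rho$ is additive in fibrations. By (a), $\rho(U)=\operatorname{rank}U$, and so $\rho(K/L)=\operatorname{rank}K-\operatorname{rank}L$ for compact connected groups $L\subset K$. Thus $\rho=0$ for even spheres, while $\rho=1$ for odd spheres and for $V_3(\mathbb R^{4n-1})=\mathrm{SO}(4n-1)/\mathrm{SO}(4n-4)$.

In every row, $B$ is the quotient of a sphere or Stiefel manifold $M$ by a free action of a torus of dimension $c$. Here $c=1$ in rows 4 and 6, and $c=0$ otherwise. Each $M$ is 4-connected, since the spheres have dimension at least 6 and $V_3(\mathbb R^{4n-1})$ is $(4n-5)$-connected. Hence
$$\pi_1(B)=\pi_3(B)=\pi_4(B)=0,\qquad \pi_2(B)=\mathbb Z^c,$$
$$\dim B=\dim M-c,\qquad \rho(B)=\rho(M)-c.$$

Suppose that $U$ acts freely on $G$ and that $G/U$ is a manifold homotopy equivalent to $B$. The orbits are closed, so $U$ is homeomorphic to an orbit and is compact. Thus $U\to G\to G/U$ is a principal bundle. Also $\dim G/U=\dim B$, since both are closed manifolds.

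The homotopy exact sequence shows that $U$ is connected, that $\pi_1(U)\otimes\mathbb Q=\mathbb Q^c$, and that $\pi_3(U)\cong\pi_3(G)$. By (a), the Lie algebra of $U$ is $\mathbb R^c\oplus\mathfrak s$ with $\mathfrak s$ simple. Additivity of $\rho$ and of dimension gives the rank and dimension of $\mathfrak s$:
$$r=\operatorname{rank}G-\rho(M),\qquad d=\dim G-\dim M.$$

| Rows | $r$ | $d$ |
|---|---|---|
| 1 | $8$ | $112$ |
| 2 | $n\ge4$ | $2n^2-3n+2=r(2r-3)+2$ |
| 3, 4 | $2n-2\ge4$ | $4n^2-4n+2=r(r+2)+2$ |
| 5, 6 | $2n-1\ge5$ | $8n^2-14n+9=r(2r-3)+4$ |

In rows 2–6, $r$ does not divide $d$. In row 1, $(r,d)=(8,112)$. Each case contradicts (b). ∎

This completes the proof of the main theorem.

*Credit.* Rational homotopy groups are a standard tool for studying quotients of Lie groups; see, for example, [KZ] and [T].

## 4. The correction to rows 5 and 6

### The error

The proof of [KS, Theorem 6.1] uses the composition
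$$G\longrightarrow G/\mathrm{Sp}(n)\mathrm{Sp}(1)=K/H\longrightarrow K/\mathrm{SO}(4n-4),$$
where $G=\mathrm{SO}(4n)$, $K=\mathrm{SO}(4n-1)$ and $H=K\cap\mathrm{Sp}(n)\mathrm{Sp}(1)$. Row 6 is deduced from this map in [KS, Corollary 6.3]. The second arrow requires $H\subset\mathrm{SO}(4n-4)$.

The group $\mathrm{Sp}(n)\mathrm{Sp}(1)$ acts on $\mathbb H^n$ by $x\mapsto Axq^{-1}$. Such a map fixes $e=(1,0,\dots,0)$ exactly when $A=\operatorname{diag}(q,A')$. So $H$ acts on $e^\perp=\operatorname{Im}\mathbb H\oplus\mathbb H^{n-1}$ by
$$(z,y)\longmapsto(qzq^{-1},\,A'yq^{-1}).$$
This action fixes no nonzero vector, so $H$ lies in no conjugate of $\mathrm{SO}(4n-4)$. The group $H$ is isomorphic to the standard $\mathrm{Sp}(n-1)\mathrm{Sp}(1)\subset\mathrm{SO}(4n-4)$, but it is not conjugate to it.

Replacing $\mathrm{Sp}(n)\mathrm{Sp}(1)$ by $\mathrm{Sp}(n)$ does give a well-defined map. However, every composition $G\to G/K_1=K/H\to K/\mathrm{SO}(4n-4)$ is $K$-equivariant, so Theorem C excludes all choices of $K_1$.

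### Proof of Theorem C

Put $N=4n$, and suppose that $p\circ\Phi$ is a Riemannian submersion. We will construct a unit vector field on $S^{N-1}$ that is null-homotopic as a map $S^{N-1}\to S^{N-1}$.

Fix $v=(v_1,v_2,v_3)\in V$, and set
$$W=\{e,v_1,v_2,v_3\}^\perp,\qquad L=\mathrm{SO}(W)\subset K,\qquad F=\Phi^{-1}(v).$$
Then $LF=F$, $KF=G$ and $W^3\subset T_vV$. For $g\in F$ and $u\in W^3$, define $Y_g(u)\in\mathfrak g$ by
$$\langle Y_g(u),X\rangle=\langle u,d\Phi(Xg)\rangle\qquad(X\in\mathfrak g).$$
Let $T_gu$ be the component of $Y_g(u)$ in $\mathfrak k^\perp=\{ye^*-ey^*:y\perp e\}$. The component in $\mathfrak k$ does not depend on $g\in F$, because $d\Phi(Xg)=Xv$ for $X\in\mathfrak k$. Equivariance also gives $Y_{lg}(lu)=\operatorname{Ad}_lY_g(u)$, and hence
$$|T_{lg}(lu)|=|T_gu|\qquad(l\in L). \tag{2}$$

**Step 1: $|T_gu|$ does not depend on $g\in F$.** Let $\zeta$ span $\ker dp_v$, with $\zeta=0$ if $p$ is the identity. If $u\perp\zeta$, then $\langle u,\cdot\rangle$ is the pullback of a covector on $B$. Since $p\circ\Phi$ is Riemannian, $|Y_g(u)|$ is then independent of $g$, and therefore so is $|T_gu|$.

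For general $u$, the function $l\mapsto\langle lu,\zeta\rangle$ on the connected group $L$ takes opposite values at $\pm I_W$. So $lu\perp\zeta$ for some $l$, and (2) reduces the claim to the previous case.

**Step 2: a common kernel.** By Step 1 and (2), $E=\ker T_g\subset W^3$ is independent of $g\in F$ and is $L$-invariant. It is nonzero because
$$\dim W^3=3(N-4)>N-1=\dim\mathfrak k^\perp.$$
Since $\dim W\ge3$, the group $\mathrm{SO}(W)$ spans $\operatorname{End}(W)$. So $E$ is invariant under the diagonal action of $\operatorname{End}(W)$. Applying rank-one operators to a nonzero element of $E$, we obtain a unit vector $a\in\mathbb R^3$ such that $(a_1w,a_2w,a_3w)\in E$ for all $w\in W$. For $\varphi=\sum a_i\Phi_i$, this says that
$$d\varphi(Xg)\perp W\qquad(g\in F,\ X\in\mathfrak k^\perp). \tag{3}$$

**Step 3: the vector field.** The map $\varphi$ is $K$-equivariant, and its values are unit vectors orthogonal to $e$. Hence
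$$\xi(g^{-1}e)=g^{-1}\varphi(g)$$
defines a smooth map $\xi:S^{N-1}\to S^{N-1}$ with $\xi(x)\perp x$. It is homotopic to the identity through the maps $x\mapsto x\cos\theta+\xi(x)\sin\theta$.

Every $x\in S^{N-1}$ equals $g^{-1}e$ for some $g\in F$. Every tangent vector at $x$ is the initial velocity of a curve $g^{-1}\exp(-sX)e$ with $X\in\mathfrak k^\perp$. The derivative of $\xi$ along this curve at $s=0$ is
$$g^{-1}\big(d\varphi(Xg)-X\varphi(g)\big).$$
By (3), and because $X\varphi(g)\in\mathbb Re$, this vector lies in the four-dimensional space $g^{-1}W^\perp$. So $d\xi$ has rank at most $4<N-1$ everywhere. By Sard's theorem $\xi$ is not surjective, and hence it is null-homotopic. This is a contradiction. ∎
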